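# Cartographic Homeomorphisms from Reduced Areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hohloch, Sabatini, Sepe and Symington proved that a faithful semitoric system admits a cartographic homeomorphism for every choice of vertical cuts. We give a short proof that starts from the local normal forms. A single area computation gives both the continuity of the action at a focus-focus value and the jump of its derivative across a cut. All choices of cuts and all multiplicities are treated at once. We also obtain short proofs of the connectedness of the fibers, the description of all cartographic homeomorphisms, and the smoothing theorem.

*Key words:* semitoric systems; focus-focus singularities; integral affine structures; Duistermaat–Heckman measure

## 1 Introduction

The moment map image of a toric system displays the integral affine structure of its leaf space. In the presence of focus-focus points this structure has monodromy, and it can be laid out in the plane only after cutting, as observed by Symington [Sy] and Vũ Ngọc [V2]. The resulting map is called a *cartographic homeomorphism*. Vũ Ngọc [V2, Theorem 3.8] constructed it for semitoric systems $\Phi=(J,H)$ with $J$ proper. Pelayo, Ratiu and Vũ Ngọc [PRV2, Theorem B] extended the construction to systems with $\Phi$ proper. Hohloch, Sabatini, Sepe and Symington [HSSS, Theorem 5.11] extended it to *faithful* semitoric systems, for which $\Phi$ need only be proper onto its image.

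This paper gives a simpler proof of the last theorem, which is Result (B) below. For every faithful semitoric system we prove the following.

- **(A)** The fibers of $\Phi$ are connected (Theorem 3.2; cf. [HSSS, Theorem 4.3]).
- **(B)** Every choice of vertical cuts has a cartographic homeomorphism, whose image is locally convex (Theorem 5.1).
- **(C)** Any two such homeomorphisms differ by an explicit piecewise $\mathbb Z$-affine map (Theorem 5.3; cf. [HSSS, Theorem 5.24]).
- **(D)** Each of them can be made smooth by a change supported in any given neighborhood of the cuts (Theorem 5.4; cf. [HSSS, Theorem 5.36]).

Apart from textbook analysis and topology, the only input is the normal form of Theorem 2.2. We do not consider almost-toric systems without a global circle action, which are also discussed in [HSSS].

Result (A) is needed to state (B). The proof in [HSSS] follows the Morse–Bott argument of [PRV1]; see Sepe and Tolman [ST] and Si [Si] for recent connectedness theorems. Here we use the idea behind the local-to-global principle of Condevaux, Dazord and Molino [CDM] and of Hilgert, Neeb and Plank [HNP]. On a level set of $J$, it reduces to the fact that a locally injective continuous function on an arc is monotone.

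The proof of (B) in [HSSS] develops the affine structure on the complement of the cuts, and refers to [PRV2, V2] for the extension across them. That extension rests on the monodromy theorem for focus-focus fibers [Z1] and on the logarithmic expansion of the action near such a fiber [V1]. A further argument handles cuts that disconnect the image, and it requires each fiber to contain at most one focus-focus point [HSSS, Remark 5.14].

We use none of these ingredients, nor the description of focus-focus fibers as pinched tori. In their place stands Lemma 4.2, which says that a certain reduced area is smooth up to a term $-r\max(x,0)$, where $r$ is the number of focus-focus points in the fiber. The kink gives the jump across the cut, and Fatou's lemma gives the continuity of the action. We then build the jumps into a local condition and continue over the whole moment map image, which is contractible. The topology of the complement of the cuts plays no role.

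Lemma 4.2 is a local case of wall crossing for the Duistermaat–Heckman measure [DH]. The idea of reading the monodromy from this measure is due to Zung [Z2], who first closes up a neighborhood of the fiber by integrable surgery. Vũ Ngọc [V2] argues in the opposite direction, and reduced areas also appear as the height invariant of [PV]. The contribution here is to draw the continuity of the action from the same computation, and to obtain the whole theorem from it. Fibers with several focus-focus points are already allowed in the statements of [V2, PRV2], and Palmer, Pelayo and Tang [PPT] study them in detail when $J$ is proper.

Result (C) follows from the uniqueness built into the construction. Result (D) follows by the usual method of mollifying and patching.

**Structure of the paper.** Section 2 recalls the definition and the local models. Section 3 proves (A) and describes the moment map image. Section 4 contains the area computation, and Section 5 proves (B), (C) and (D).

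### Notation and conventions

- The coordinates on $\mathbb R^2$ are $(x,y)$. We write $t^+=\max(t,0)$ and $S^1=\mathbb R/2\pi\mathbb Z$.
- We set $B=\Phi(M)\subset\mathbb R^2$, with the subspace topology. A *slice* of $B$ is its intersection with a vertical line. A *leaf* is a connected component of a fiber of $\Phi$.
- A map on a subset of $\mathbb R^2$ is *smooth* if it extends smoothly near each point. A subset is *locally convex* if each of its points has a convex relatively open neighborhood.
- $\mathcal G$ is the additive group of functions $kx+b$ with $k\in\mathbb Z$ and $b\in\mathbb R$.

## 2 Faithful semitoric systems and their local models

### 2.1 Definition and normal forms

**Definition 2.1** ([HSSS, Definition 4.1]). An integrable system $\Phi=(J,H)$ on a connected symplectic $4$-manifold $(M,\omega)$ is *faithful semitoric* if:

- (F1) $\Phi\colon M\to B$ is proper;
- (F2) the singular orbits are compact, non-degenerate and have no hyperbolic blocks;
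- (F3) $J$ generates an effective $S^1$-action;
- (F4) the fibers of $J$ are connected;
- (F5) the critical values of $J$ do not accumulate at any point of $J(M)$;
- (F6) each fiber of $J$ contains only finitely many isolated fixed points of the $S^1$-action.

Fix such a system. By (F1) its fibers are compact, so the flows of $J$ and $H$ define an $\mathbb R^2$-action. By (F4) the slices of $B$ are intervals.

The next statement collects the Liouville–Arnol'd theorem [Du], the elliptic normal form [DM, El, MZ] and the focus-focus normal form [El, VW].

**Theorem 2.2.** *Let $\mathcal O$ be a compact orbit that is either regular, or non-degenerate without hyperbolic blocks. A neighborhood of $\mathcal O$ is symplectomorphic to an open subset of one of the models below, in such a way that $\Phi=\psi\circ q$. Here $\psi$ is a diffeomorphism between neighborhoods of $0$ and of $\Phi(\mathcal O)$ in $\mathbb R^2$.*

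- **(T)** *The model is $T^*\mathbb T^k\times\mathbb C^{2-k}$ with $k\in\{0,1,2\}$, and $\mathcal O=\mathbb T^k\times\{0\}$. The map $q$ is the standard toric moment map, whose components are the $k$ cotangent coordinates and the functions $|z_l|^2/2$.*
- **(FF)** *The model is $(\mathbb C^2,\operatorname{Re}(d\bar z\wedge dw))$, with $\mathcal O=\{0\}$ and $q=(\operatorname{Im}\bar zw,\operatorname{Re}\bar zw)$.*

In case (T) the orbit is regular if $k=2$ and *elliptic* otherwise, and we take the neighborhood to be $q^{-1}(D)$ for a small disc $D$ about $0$. In case (FF) the orbit is a *focus-focus point*.

### 2.2 The first integral in the local models

**Lemma 2.3.** *Let $x_0=J(\mathcal O)$. Near $\mathcal O$, in case (T) we have $J=x_0+n_1q_1+n_2q_2$ with $n_1,n_2$ coprime integers, and in case (FF) we have $J=x_0\pm q_1$.*

*Proof.* Since $J$ is a function of $q$, we have $X_J=n_1X_{q_1}+n_2X_{q_2}$, where $n_1,n_2$ are the partial derivatives of this function. They are constant along the flow of $X_J$, which is $2\pi$-periodic.

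In case (T) the torus acts freely on a dense set, so $n_1,n_2$ are integers there. In case (FF) the flow multiplies $z$ by $e^{(n_2+in_1)t}$, so $n_2=0$ and $n_1\in\mathbb Z$ wherever $z\ne0$. In both cases $n_1,n_2$ are constant by continuity.

If an integer $m\ge2$ divided both, then $2\pi/m\in S^1$ would act trivially on an open set. Being an isometry of an invariant metric, it would act trivially on $M$, contrary to (F3). ∎

In case (T), complete $(n_1,n_2)$ to a basis of $\mathbb Z^2$. This gives a smooth function $A$ on $\Phi(q^{-1}(D))$ such that $(x,A)$ is $\psi^{-1}$ followed by an element of $\mathrm{AGL}(2;\mathbb Z)$. Changing the sign of $A$ if needed, we have $\partial_yA>0$. The image of $(x,A)$ is a convex neighborhood of the apex in a closed convex cone, which is the plane, a half-plane or a sector.

In case (FF), put $\zeta_1=(z-iw)/\sqrt2$ and $\zeta_2=(z+iw)/\sqrt2$, exchanging the two if the sign in Lemma 2.3 is negative. This change of variables is unitary. Hence the Liouville measure is Lebesgue measure in $(\zeta_1,\zeta_2)$, and

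$$J=x_0+\tfrac12|\zeta_1|^2-\tfrac12|\zeta_2|^2.\tag{2.1}$$

In particular, focus-focus points are isolated fixed points of the $S^1$-action.

## 3 Leaves and the moment map image

### 3.1 Connectedness of the fibers

**Lemma 3.1.** *Every leaf $L$ has arbitrarily small open neighborhoods $V$ such that:*

1. *$V$ is a union of leaves, no two of which lie in the same fiber;*
2. *$\Phi\colon V\to\Phi(V)$ is open;*
3. *either $L$ is an orbit of type (T) and $V=q^{-1}(D)$, or $\Phi(V)$ is an open disc and the singular points in $V$ are finitely many focus-focus points, all lying on $L$.*

*Proof.* A leaf without singular points is a single compact orbit, since its orbits are open in it. If $L$ contains an orbit of type (T), take $V=q^{-1}(D)$. The map $q$ is open onto its image. Its fibers are compact, connected and open in the fibers of $\Phi$, so they are leaves.

Otherwise every point of $L$ is regular or focus-focus. In suitable coordinates on source and target, $\Phi$ is near such a point either a linear projection of a cube or the map $\bar zw$ on a bidisc. Both maps are open and have connected fibers.

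Cover $L$ by finitely many such neighborhoods $U_\alpha$, centered at points of $L$, each relatively compact in a larger one of the same kind. Put $U=\bigcup U_\alpha$ and $c=\Phi(L)$. Then $\overline U\cap\Phi^{-1}(c)=L$. Choose an open disc $D$ about $c$ that misses the compact set $\Phi(\overline U\smallsetminus U)$, and that lies in $\Phi(U_\alpha\cap U_\beta)$ whenever $U_\alpha\cap U_\beta$ meets $L$.

Let $c'\in D$. The sets $U_\alpha\cap\Phi^{-1}(c')$ are nonempty and connected, and two of them meet whenever the corresponding sets $U_\alpha\cap L$ meet. Since $L$ is connected, $U\cap\Phi^{-1}(c')$ is connected. It is also open and closed in $\Phi^{-1}(c')$, so it is a leaf. Take $V=U\cap\Phi^{-1}(D)$. ∎

Each set $\Phi(V)$ is mapped onto a convex set by a homeomorphism that preserves $x$, namely $(x,A)$ or the identity. We call these sets *convex charts*.

**Theorem 3.2.** *The fibers of $\Phi$ are connected, and the natural map $\pi\colon\mathcal L\to B$ from the leaf space is a homeomorphism.*

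*Proof.* By Lemma 3.1, $\mathcal L$ is Hausdorff, and it is covered by open sets that $\pi$ maps homeomorphically onto convex charts.

Fix $x_0\in J(M)$ and let $\mathcal L_0$ be the image of $J^{-1}(x_0)$ in $\mathcal L$. It is connected by (F4). A convex chart meets a vertical line in an interval, so $H$ maps a neighborhood of each point of $\mathcal L_0$ homeomorphically onto an interval. Thus $\mathcal L_0$ is a point or a connected $1$-manifold with boundary, and any two of its points are joined by an embedded arc. On this arc $H$ is continuous and locally injective, hence strictly monotone. So $H$ is injective on $\mathcal L_0$, and $\pi$ is a continuous bijection.

By (F1) the map $\Phi\colon M\to B$ is closed, and therefore so is $\pi$. ∎

It follows that convex charts are open in $B$, so $B$ is locally compact and locally path-connected. The set $B_{\rm ff}$ of focus-focus values is closed and discrete in $B$, and lies in the interior of $B$. The *multiplicity* of a focus-focus value is the number of focus-focus points over it.

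### 3.2 The shape of the image

**Lemma 3.3.** *Through each point $c=(x_0,y_0)\in B$ passes a continuous section of $x\colon B\to J(M)$, defined on a neighborhood of $x_0$ in $J(M)$. Moreover, $B$ is contractible.*

*Proof.* We first show that a local extremum of $x$ on $B$ is global. Suppose $x$ has a local minimum at $c$. Within a convex chart, a local minimum of $x$ is a minimum over the whole chart. So the local minima form an open and closed subset of the slice through $c$, and hence fill it. Then $B\cap\{x\ge x_0\}$ is open and closed in $B$, so it equals $B$. Maxima are treated in the same way.

Consequently a convex chart around $c$ projects onto a neighborhood of $x_0$ in $J(M)$. One or two segments issuing from $c$ in this chart give the required section.

Since slices are convex, a partition of unity on $J(M)$ combines the local sections into a global one. Sliding along slices retracts $B$ onto its image, which is homeomorphic to an interval. ∎

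**Lemma 3.4.** *If $F\colon B\to\mathbb R$ is continuous and strictly increasing on slices, then $f=(x,F)$ is a topological embedding.*

*Proof.* The map $f$ is continuous and injective. Suppose that $f(c_n)\to f(c)$ while $|c_n-c|>2\delta$ for all $n$. We may take $\delta>0$ so small that the closed $2\delta$-ball about $c$ in $B$ is compact.

By Lemma 3.3 there are points $c_n'\to c$ with $c_n'$ in the slice of $c_n$. For large $n$, let $c_n''$ be the point of the segment from $c_n'$ to $c_n$ at distance $\delta$ from $c_n'$. A subsequence of $(c_n'')$ converges to a point $c''\ne c$ in the slice of $c$. But $F(c_n'')$ lies between $F(c_n')$ and $F(c_n)$, so $F(c'')=F(c)$, a contradiction. ∎

## 4 Actions

### 4.1 Actions away from the focus-focus values

Put $B_{\rm wt}=B\smallsetminus B_{\rm ff}$. The maps $\psi^{-1}$ of case (T) are the charts of the $\mathbb Z$-affine structure on $B_{\rm wt}$. Their transition maps are locally in $\mathrm{AGL}(2;\mathbb Z)$, by the periodicity argument of Lemma 2.3.

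A smooth function $A$ on an open subset of $B_{\rm wt}$ is an *action* if $\partial_yA>0$ and $(x,A)$ is locally a chart followed by an element of $\mathrm{AGL}(2;\mathbb Z)$. By Section 2.2, actions exist near every point. On a connected open set, the actions are obtained from any one of them by adding the elements of $\mathcal G$. Hence

$$\rho:=\partial_yA$$

is a well-defined smooth positive function on $B_{\rm wt}$.

We use the monodromy principle in the following form.

**Lemma 4.1.** *Let $X\subset B$ be open and simply connected. Consider a class of functions on open subsets of $X$, defined by a local condition. Suppose that members exist near every point, and that the members on a connected open set, if there are any, form one coset of $\mathcal G$. Then some member is defined on all of $X$.*

*Proof.* An element of $\mathcal G$ is determined by its germ at any point of $B$. So the germs of members form a covering space of $X$, and this covering has a section. ∎

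### 4.2 The reduced area near a focus-focus value

Translate a focus-focus value of multiplicity $r$ to the origin. Choose $\delta>0$ so that $Q=(-2\delta,2\delta)^2$ lies in $B$ and contains no other critical value of $\Phi$. For $|x|<2\delta$ put

$$a(x)=\int_{-\delta}^{\delta}\rho(x,y)\,dy.$$

Geometrically, $2\pi a(x)$ is the symplectic area of the part of $J^{-1}(x)/S^1$ on which $|H|\le\delta$.

**Lemma 4.2.** *The function $a(x)+rx^+$ is finite and smooth. Moreover, $\rho$ is bounded below by a positive constant near the origin.*

*Proof.* Let $p_1,\dots,p_r$ be the focus-focus points over the origin. On $N=\Phi^{-1}(Q)\smallsetminus\{p_1,\dots,p_r\}$ both $\Phi$ and $J$ are submersions. For a continuous function $g\ge0$ on $N$, let $\Phi_*g$ and $J_*g$ be its integrals along their fibers, with respect to the Liouville density divided by $4\pi^2$. These are defined at every point. Tonelli's theorem, in local coordinates that include $J$ and $H$, gives

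$$J_*g(x)=\int\Phi_*g(x,y)\,dy\qquad\text{for every }x.\tag{4.1}$$

Near a regular fiber, the Liouville density is $dx\,dA\,d\theta_1d\theta_2=\rho\,dx\,dy\,d\theta_1d\theta_2$ in action-angle coordinates. Hence $\Phi_*1=\rho$ on $Q\smallsetminus\{0\}$.

Around each $p_k$ use the coordinates of (2.1), and put $\sigma=\frac12(|\zeta_1|^2+|\zeta_2|^2)$. Take $\sigma_0$ so small that the $r$ balls $\{\sigma<\sigma_0\}$ are disjoint and lie over $(-\delta,\delta)^2$. Let $\beta\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,\sigma_0)$. Let $g_k$ equal $\beta(\sigma)$ on the $k$th ball and $0$ elsewhere, and put $g_0=1-\sum_{k=1}^r g_k$.

The function $g_0$ vanishes near every $p_k$, and $\Phi$ is proper over $Q$. So $\Phi_*g_0$ is smooth on all of $Q$. It is positive at the origin, because $g_0$ does not vanish identically on that fiber. Since $\rho\ge\Phi_*g_0$, the second assertion follows.

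In the $k$th ball, the set $\{\zeta_1\zeta_2=0\}$ meets each level of $J$ in a null set. Off this set, $J$, $\sigma$ and $\vartheta_l=\arg\zeta_l$ are coordinates, with $|J|<\sigma<\sigma_0$. The Liouville density is $\frac12\,dJ\,d\sigma\,d\vartheta_1d\vartheta_2$, so

$$J_*g_k(x)=\frac12\int_{|x|}^\infty\beta(\sigma)\,d\sigma.$$

By (4.1),

$$a(x)=\int_{-\delta}^{\delta}\Phi_*g_0(x,y)\,dy+\frac r2\int_{|x|}^\infty\beta(\sigma)\,d\sigma.$$

The first term is smooth. The second is smooth for $x\ne0$, and near $0$ it is a constant minus $r|x|/2$. Finally, $rx^+-r|x|/2=rx/2$. ∎

**Proposition 4.3.** *There is a continuous function $A$ on $(-\delta,\delta)^2$ such that $A$ is an action off the slit $\{x=0,\ y\ge0\}$, and $A+rx^+$ is an action on $\{y>0\}$.*

*Proof.* The complement of the slit in $Q$ is simply connected, so it carries an action $A_0$ by Lemma 4.1. Define

$$A(x,y)=A_0(x,-\delta)+\int_{-\delta}^y\rho(x,t)\,dt.$$

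This agrees with $A_0$ off the slit.

The function $\rho$ is positive and continuous away from the origin. By Fatou's lemma, both

$$\int_{-\delta}^y\rho(x,t)\,dt\qquad\text{and}\qquad\int_y^\delta\rho(x,t)\,dt$$

are lower semicontinuous in $(x,y)$. Their sum $a(x)$ is finite and continuous by Lemma 4.2, so each is also upper semicontinuous. Hence $A$ is continuous.

For $y>0$, the function

$$A+rx^+=A_0(x,-\delta)+\big(a(x)+rx^+\big)-\int_y^\delta\rho(x,t)\,dt$$

is smooth, and it is an action on each side of the slit. Subtract from it an action defined near a point $(0,y)$. The difference is smooth and lies in $\mathcal G$ on each side, so it lies in $\mathcal G$. ∎

## 5 Cartographic homeomorphisms

### 5.1 Cuts and the existence theorem

Let $I$ index the focus-focus *points*, and let $c_i=(x_i,y_i)$ be their values. A value of multiplicity $r$ is thus listed $r$ times. When all multiplicities equal one, this is the setting of [HSSS]. For $\varepsilon\in\{\pm1\}^I$ define

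$$l_i=B\cap\{x=x_i,\ \varepsilon_iy\ge\varepsilon_iy_i\},\qquad l^\varepsilon=\bigcup_i l_i,\qquad S_\varepsilon=B\smallsetminus l^\varepsilon,$$

and for $c\in B_{\rm wt}$ put

$$j_\varepsilon(c)=\sum_{i\,:\,c\in l_i}\varepsilon_i.$$

By (2.1), (F5) and (F6), each compact subset of $J(M)$ contains $x_i$ for only finitely many $i$. So $S_\varepsilon\subset B_{\rm wt}$ is open and dense in $B$, and near any point of $B$ the cuts lie on the vertical line through that point.

Along a slice, $j_\varepsilon$ is locally constant away from the focus-focus values. It increases by $r$ on passing upward through a value of multiplicity $r$, because each index at that value changes its contribution from $0$ to $1$ or from $-1$ to $0$.

**Theorem 5.1.** *For every $\varepsilon\in\{\pm1\}^I$ there is a topological embedding $f=(x,F)\colon B\to\mathbb R^2$ whose restriction to $S_\varepsilon$ is a $\mathbb Z$-affine smooth embedding, and which satisfies:*

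- **(C1)** *$\partial_yF$ has constant sign on $S_\varepsilon$, denoted $\operatorname{sgn}(f)$;*
- **(C2)** *for every $c=(x_0,y_0)\in B_{\rm wt}$,*

$$\lim_{\substack{(x,y)\to c\\ x<x_0}}Df=\begin{pmatrix}1&0\\ \operatorname{sgn}(f)\,j_\varepsilon(c)&1\end{pmatrix}\lim_{\substack{(x,y)\to c\\ x>x_0}}Df.$$

*Moreover, $f(B)$ is locally convex.*

If $x_0$ is an endpoint of $J(M)$, then no cut passes through $c$ and (C2) is void. An embedding $(x,F)$ that is a $\mathbb Z$-affine smooth embedding on $S_\varepsilon$ and satisfies (C1) and (C2) is a *cartographic homeomorphism associated to $\varepsilon$*.

**Definition 5.2.** A continuous function $F$ on an open set $U\subset B$ is an *$\varepsilon$-action* if, for every $c=(x_0,y_0)\in U\cap B_{\rm wt}$, the function $F+j_\varepsilon(c)(x-x_0)^+$ is an action near $c$.

*Proof of Theorem 5.1.*

**Step 1: there is an $\varepsilon$-action on $B$.** Near $c=(x_0,y_0)\in B_{\rm wt}$, take $A-j_\varepsilon(c)(x-x_0)^+$ for any action $A$.

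Near a focus-focus value of multiplicity $r$, translated to the origin, let $j_-$ be the value of $j_\varepsilon$ just below it. The value just above is $j_-+r$. With $A$ as in Proposition 4.3, the function $A-j_-x^+$ is therefore an $\varepsilon$-action near the origin.

Adding an element of $\mathcal G$ to an $\varepsilon$-action gives another one. Conversely, the difference of two $\varepsilon$-actions on a connected open set $U$ is locally in $\mathcal G$ on $U\smallsetminus B_{\rm ff}$. This set is connected and dense in $U$, so the difference lies in $\mathcal G$.

Since $B$ is contractible, Lemma 4.1 gives an $\varepsilon$-action $F$ on $B$, unique up to $\mathcal G$.

**Step 2: $f=(x,F)$ is cartographic.** On each slice, $F$ is continuous and has derivative $\rho>0$ away from the focus-focus values. So $f$ is a topological embedding by Lemma 3.4. On $S_\varepsilon$ the function $F$ is an action, so $f|_{S_\varepsilon}$ is a $\mathbb Z$-affine smooth embedding and (C1) holds with sign $+1$. Differentiating $F=A-j_\varepsilon(c)(x-x_0)^+$ on both sides of $x=x_0$ gives (C2).

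**Step 3: $f(B)$ is locally convex.** If $c\in B_{\rm ff}$, then $f(c)$ is an interior point of $f(B)$ by invariance of domain.

Let $c\in B_{\rm wt}$ and $j=j_\varepsilon(c)$, and translate so that $c$ and $f(c)$ are the origin. The map $(x,F+jx^+)$ takes a neighborhood of $c$ onto a neighborhood of the apex in a convex cone $K$. Since $f$ is an embedding, $f(B)$ coincides near the origin with

$$K'=\{(x,t):(x,t+jx^+)\in K\}.$$

If $j>0$, an upward cut reaches $c$ from below. So $(0,-1)\in K$, and $K$ is stable under downward translations; also $jx^+=\max(0,jx)$. If $j<0$, then likewise $K$ is stable under upward translations, and $jx^+=\min(0,jx)$. In both cases, and trivially when $j=0$,

$$K'=K\cap\{(x,t):(x,t+jx)\in K\},$$

which is convex. ∎

### 5.2 Changing the cuts

Let $\mathrm{Vert}(2;\mathbb Z)$ be the group of maps $(x,y)\mapsto(x,\pm y+g(x))$ with $g\in\mathcal G$. Fix $x_*\in J(M)$. Given $\varepsilon,\hat\varepsilon\in\{\pm1\}^I$, put $k_i=(\varepsilon_i-\hat\varepsilon_i)/2$ and

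$$\lambda(x)=\sum_{x_i>x_*}k_i(x-x_i)^++\sum_{x_i\le x_*}k_i(x_i-x)^+.$$

These sums are locally finite on $J(M)$. For $s=\pm1$ let $\tau_s(x,y)=(x,y+s\lambda(x))$.

**Theorem 5.3.** *Let $f$ be a cartographic homeomorphism associated to $\varepsilon$. Those associated to $\hat\varepsilon$ are exactly the maps $\tau_s\circ h\circ f$, where $h\in\mathrm{Vert}(2;\mathbb Z)$ and $s=\operatorname{sgn}(h\circ f)$. All of them have locally convex image.*

*Proof.* We claim that the cartographic homeomorphisms associated to $\varepsilon$ are exactly the maps $(x,\pm F)$ with $F$ an $\varepsilon$-action on $B$. Negating the second component preserves the defining properties and reverses the sign. So, by Step 2 above, it remains to show that $F$ is an $\varepsilon$-action whenever $(x,F)$ is associated to $\varepsilon$ and has sign $+1$.

On $S_\varepsilon$ the function $F$ is an action. Let $c=(x_0,y_0)\in B_{\rm wt}$ lie on a cut, and let $A$ be an action on a small convex chart around $c$. On each side of $x=x_0$, the difference $F-A$ lies in $\mathcal G$. By (C2) its slope drops by $j_\varepsilon(c)$ from left to right. By continuity, $F+j_\varepsilon(c)(x-x_0)^+-A\in\mathcal G$. This proves the claim, and local convexity follows from Step 3.

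On the line $x=x_0$, the function $j_\varepsilon-j_{\hat\varepsilon}$ has the constant value $k=\sum_{x_i=x_0}k_i$. Near $x_0$, the function $\lambda-k(x-x_0)^+$ lies in $\mathcal G$. So if $F$ is an $\varepsilon$-action, then $F+\lambda$ is an $\hat\varepsilon$-action. By Step 1, the maps associated to $\hat\varepsilon$ are therefore $(x,s(F+g+\lambda))$ with $s=\pm1$ and $g\in\mathcal G$, as stated. ∎

### 5.3 Smoothing near the cuts

**Theorem 5.4.** *Let $f=(x,F)$ be a cartographic homeomorphism associated to $\varepsilon$, and let $W$ be an open neighborhood of $l^\varepsilon$ in $B$. There is a smooth embedding $(x,\tilde F)\colon B\to\mathbb R^2$ that agrees with $f$ outside $W$.*

*Proof.* We may assume that $F$ is an $\varepsilon$-action. Each point of $B$ lies in an open square $R$ with the following properties:

- $R\cap B$ is contained in $S_\varepsilon$ or in $W$;
- $F|_{R\cap B}$ has a continuous extension to $R$ for which $F-my$ is nondecreasing in $y$, for some constant $m>0$.

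At a point of $B_{\rm wt}$ the second property follows from Definition 5.2, by extending the action smoothly. At a focus-focus value it follows from the lower bound on $\rho$ in Lemma 4.2.

Choose a locally finite smooth partition of unity $(\phi_k)_{k\ge1}$ on $B$, with $\phi_k$ compactly supported in such a square $R_k$, whose constant is $m_k$. The function $\mu=\sum m_k\phi_k$ is continuous and positive.

If $R_k\cap B\subset S_\varepsilon$, put $F_k=F$. Otherwise let $F_k$ be the convolution of the extension of $F$ with a nonnegative mollifier, so narrow that

$$|(F_k-F)\,\partial_y\phi_k|\le2^{-k-1}\mu\qquad\text{on }\operatorname{supp}\phi_k.$$

In both cases $F_k$ is smooth near $\operatorname{supp}\phi_k$, and $\partial_yF_k\ge m_k$ there.

The function $\tilde F=\sum\phi_kF_k$ is smooth and equals $F$ outside $W$. Since $\sum\partial_y\phi_k=0$,

$$\partial_y\tilde F=\sum\phi_k\,\partial_yF_k+\sum(F_k-F)\,\partial_y\phi_k\ge\mu/2>0.$$

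So $(x,\tilde F)$ is locally the restriction of a diffeomorphism. It is a topological embedding by Lemma 3.4, and hence a smooth embedding. ∎
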